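\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\title{The optimal regularization time for the supercritical fractional Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\maketitle

\begin{abstract}
Among all solutions of the supercritical fractional Burgers equation with a given oscillation, we show that the one starting from a single step is the last to become smooth, and that it does so exactly when its shock closes. We compute the asymptotics of this time, and of the optimal time for $L^p$ data, at both ends of the supercritical range.
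\end{abstract}

\section{Introduction}
We study how long it takes for a solution of
\begin{equation}\label{e:burgers}
\theta_t+\theta\theta_x+(-\Delta)^s\theta=0,\qquad x\in\R,\quad t>0,
\end{equation}
to become smooth in the supercritical range $0<s<1/2$.

In this range smooth data can develop shocks \cite{ADV,DDL,KNS}. Building on Silvestre's work on the quasi-geostrophic equation \cite{S1}, Chan, Czubak and Silvestre \cite{CCS} proved that the shocks are transient when $s$ is close to $1/2$: a vanishing viscosity solution is H\"older continuous after a time $T^*$ that depends on $\norm{\theta_0}_{L^2}$. They also pointed out that $T^*\to0$ as $s\to1/2$. Kiselev \cite{K} proved eventual regularity for every $s\in(0,1/2)$ in the periodic setting. His argument gives $T^*\le C(s)\norm{\theta_0}_{L^\infty}^{2s/(1-2s)}$.

For the quasi-geostrophic equation the full range was obtained in \cite{D,K}. Coti Zelati and Vicol \cite{CZV} gave a bound for the regularization time that tracks its dependence on $s$. More general drifts and diffusions are treated in \cite{MX}.

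These works give upper bounds for $T^*$. The power of the norm in such a bound is forced by scaling, so the question that remains is the constant. As far as we know, neither the best constant nor its order of magnitude in $s$ has been found. In this article we identify it for bounded data. For data in any $L^p$ we determine it up to factors independent of $s$, with exact asymptotics as $s\to1/2$ and as $s\to0$.

The proof begins by showing that the solution issued from a downward step is the optimal one-sided modulus of continuity for all other solutions. This uses the two-point maximum principle of \cite{KNV,K}. Taking an odd solution as the modulus is an idea of Andrews and Clutterbuck \cite{AC}, used for nonlocal heat equations in \cite{ACh}. Two difficulties remain. First, after the shock closes, the profile could keep a cusp of the critical order $|x|^{1-2s}$, which is the shape of a stationary solution. We exclude this in Section \ref{s:improve}. Second, the lifetime of the shock is extremely sensitive to its height when $s$ is near $1/2$, so we need upper and lower barriers that agree very closely. They are built in Section \ref{s:life}. Our barriers with a shrinking length scale are modeled on those of \cite{K,CZV}.

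Let $T^*(\theta)$ be the smallest $T\ge0$ such that $\theta$ is $C^\infty$ in $\R\times(T,\infty)$. Solutions are understood as vanishing viscosity limits (Section \ref{s:sol}). Our results are the following.

\begin{thm}\label{t:Lp}
Let $0<s<\frac12$ and $1\le p<\infty$. Every solution of \eqref{e:burgers} with data $\theta_0\in L^p(\R)$ satisfies
\begin{equation}\label{e:Tp}
T^*(\theta)\le T_p(s)\,\norm{\theta_0}_{L^p}^{\frac{2sp}{1+p(1-2s)}}
\end{equation}
with a finite constant $T_p(s)$. The smallest such constant satisfies
\[
\frac1{C_p}\,\frac{(1-2s)^{p+1}}{s}\le T_p(s)\le C_p\,\frac{(1-2s)^{p+1}}{s},
\]
where $C_p$ depends only on $p$. Moreover,
\[
T_p(s)\sim\frac{p+1}{2}\Big(\frac\pi2(1-2s)\Big)^{p+1}\ \text{ as }s\to\tfrac12,
\qquad T_p(s)\sim\frac1{2s}\ \text{ as }s\to0 .
\]
In particular, $T_2(s)\sim\frac{3\pi^3}{16}(1-2s)^3$ as $s\to\frac12$.
\end{thm}

For bounded data only the downward oscillation matters. Set
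\[
D(f)=\tfrac12\esssup_{x<y}\big(f(x)-f(y)\big)\le\norm f_{L^\infty}.
\]

\begin{thm}\label{t:Linf}
Let $0<s<\frac12$. The solution with data $-\sgn x$ has a jump at $x=0$ until a time $\tau(s)\in(0,\infty)$, and no jump afterwards. Every solution with bounded data satisfies
\begin{equation}\label{e:Tinf}
T^*(\theta)\le\tau(s)\,D(\theta_0)^{\frac{2s}{1-2s}} .
\end{equation}
Equality holds for $\theta_0=-M\sgn x$, $M>0$, and $\tau(s)$ cannot be replaced by a smaller constant even for $\theta_0\in C_c^\infty(\R)$. With $\gamma$ denoting Euler's constant,
\[
\tau(s)\sim e^{-\gamma}\Big(\frac\pi2(1-2s)\Big)^{\frac1{1-2s}}\ \text{ as }s\to\tfrac12,
\qquad\tau(s)\sim\frac1{2s}\ \text{ as }s\to0 .
\]
\end{thm}

\begin{remark}
A uniform $C^\beta$ bound with $\beta>1-2s$ implies smoothness (Lemma \ref{l:smooth}). So the times above are also optimal for the H\"older estimate of \cite{CCS}. For fixed $s$ we have explicit two-sided bounds for $\tau(s)$ and $T_p(s)$, but no closed formula. For $p<\infty$ we do not identify an extremal datum.
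\end{remark}

\medskip
\noindent Notation:\\
$\alpha=2s$, \ $\delta=1-2s$, \ $\LL=(-\Delta)^s$, \ $a\sim b$ means $a/b\to1$.\\
$c_0=\frac2\pi\Gamma(\alpha)\sin\frac{\pi\alpha}2$, \ $c_1=\frac{\Gamma(1+\delta)^2}{\Gamma(1+2\delta)}\,c_0$, \ $c_2=\big(1+\frac\alpha{2\delta}\big)c_0$. Note that $c_1<c_0<c_2$.\\
$k_i=c_i/\delta$. By the reflection formula, $1/k_0=\Gamma(1+\delta)\sin\frac{\pi\delta}2$.

\section{Preliminaries}

\subsection{Solutions and their viscous approximation}\label{s:sol}
We use the following facts; see \cite{A,DGV} and \cite[Sections 2--4]{AIK}. For $\eps\in(0,1]$ and $\theta_0\in L^\infty$, the equation
\begin{equation}\label{e:visc}
\theta_t+\theta\theta_x+\LL\theta=\eps\theta_{xx}
\end{equation}
has a unique bounded solution with data $\theta_0$. It is smooth with bounded derivatives away from $t=0$, and up to $t=0$ if $\theta_0\in C_b^\infty$. Its $L^p$ norms and its total variation do not increase. As $\eps\to0$ it converges in $C([0,T];L^1_{loc})$ to the unique entropy solution of \eqref{e:burgers}. For bounded data, this limit is what we call the solution.

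The weight $\varphi=(1+x^2)^{-(1+\alpha)/2}$ satisfies $|\varphi'|+|\varphi''|+|\LL\varphi|\le C\varphi$. Hence Kato's inequality gives, for two solutions,
\[
\int|\theta-\tilde\theta|(x,t)\,\varphi\dd x\le e^{Ct}\int|\theta_0-\tilde\theta_0|\,\varphi\dd x,
\]
where $C$ depends only on $s$ and the sup norms. This holds also for $\eps=0$. We may therefore approximate data boundedly and almost everywhere.

For $\theta_0\in L^p$ with $p<\infty$, a solution is any limit in $L^1_{loc}(\R\times(0,\infty))$ of solutions of \eqref{e:visc} with $\eps_n\to0$ and with bounded data that converge to $\theta_0$ in $L^p$. The estimates of Section \ref{s:decay} bound such sequences in $L^\infty$ and $BV_{loc}$ for positive times, so limits exist. The solutions of \cite{CCS} are of this kind, as one sees by restarting each viscous solution at a very small time.

\subsection{Scaling}
If $\theta$ is a solution, so is $r^{-\delta}\theta(rx,r^\alpha t)$. This multiplies $T^*$ by $r^{-\alpha}$, $D(\theta_0)$ by $r^{-\delta}$, and $\norm{\theta_0}_{L^p}^p$ by $r^{-1-p\delta}$. Thus the best constant in \eqref{e:Tp} is the supremum of $T^*(\theta)$ over $\norm{\theta_0}_{L^p}\le1$.

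We write odd solutions as $\theta=-Z$. Then \eqref{e:burgers} reads $\RR[Z]=0$, where
\[
\RR[Z]=Z_t-ZZ_x+\LL Z .
\]
Let $-U_M^\eps$ and $-U_M$ be the solutions of \eqref{e:visc} and \eqref{e:burgers} with data $-M\sgn x$, and let $U=U_1$. By uniqueness these functions are odd, and
\begin{equation}\label{e:scale}
U_M(x,t)=M\,U\big(M^{-1/\delta}x,\,M^{-\alpha/\delta}t\big).
\end{equation}

\subsection{The operator on odd functions}
Unless stated otherwise, a function on $(0,\infty)$ is extended to $\R$ as an odd function. The kernel of $\LL$ is $\frac{\alpha c_0}2|x-y|^{-1-\alpha}$, so for $x>0$
\begin{equation}\label{e:half}
\LL f(x)=c_0x^{-\alpha}f(x)+\int_0^\infty\big(f(x)-f(y)\big)K(x,y)\dd y,
\end{equation}
where
\[
K(x,y)=\tfrac{\alpha c_0}2\big(|x-y|^{-1-\alpha}-(x+y)^{-1-\alpha}\big).
\]
The kernel $K$ is positive and symmetric, and it is $O(y^{-2-\alpha})$ as $y\to\infty$. We take \eqref{e:half} as the definition when $f$ is locally Lipschitz on $(0,\infty)$, integrable near $0$, and grows at most linearly. If in addition $f\in BV_{loc}(\R)$, integration by parts gives
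\begin{equation}\label{e:parts}
\LL f(x)=\frac{c_0}2\lim_{R\to\infty}\int_{-R}^R\frac{\sgn(x-y)}{|x-y|^\alpha}\dd f(y).
\end{equation}

\begin{lemma}\label{l:formulas}
The following hold for $x>0$.
\begin{enumerate}
\item[(a)] $\LL1=c_0x^{-\alpha}$, \ $\LL x=0$, \ $\LL x^{-\delta}=c_0x^{-1}$ and $\LL x^\delta=c_1x^{\delta-\alpha}$.
\item[(b)] If $\rho>0$ and $z=x+\rho$, then
\[
\LL z^\delta=c_1z^{\delta-\alpha}+c_0\rho^\delta\big(x^{-\alpha}-qz^{-\alpha}\big),
\]
where $q=q(x/\rho)$ satisfies $0<q\le(z/x)^\alpha$. If $\delta\le\frac12$, then $|q-1|\le C\delta$ with an absolute constant $C$.
\item[(c)] If $f\ge0$ is concave on $(0,\infty)$ and $N\ge1$, then
\[
0\le c_0(Nx)^{-\alpha}\Big(f(x)-\frac{f(Nx)}N\Big)\le\LL f(x)\le c_2x^{-\alpha}f(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first two formulas follow from \eqref{e:half} and \eqref{e:parts}. The integral $\int_0^\infty(1-y^{-\delta})K(1,y)\dd y$ changes sign under $y\mapsto1/y$, so it vanishes. This gives the third. For the fourth use \eqref{e:parts}. The contributions of $y<0$ and $y>x$ cancel under $y\mapsto x-y$. What remains is $\frac{c_0\delta}2B(\delta,\delta)x^{\delta-\alpha}=c_1x^{\delta-\alpha}$, with $B$ the beta function.

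(b) In \eqref{e:parts}, the jump at the origin contributes $c_0\rho^\delta x^{-\alpha}$. The rest of $\dd f$ has density $\delta(|y|+\rho)^{-\alpha}$. If this density were $\delta|y+\rho|^{-\alpha}$, it would contribute $c_1z^{\delta-\alpha}$, by (a) and a translation. The two densities differ only for $y<0$, and the difference gives the formula with
\[
q=\int_0^\infty\Big(\frac{x+\rho}{x+\rho y}\Big)^\alpha\nu(y)\dd y,\qquad
\nu(y)=\frac\delta2\big(|y-1|^{-\alpha}-(y+1)^{-\alpha}\big).
\]
Here $\nu$ is a probability density, so $0<q\le(z/x)^\alpha$. The fraction lies between $1$ and $1/y$. Hence $|q-1|\le\int|y^{-\alpha}-1|\,\nu\dd y$, which is at most $C\delta$ for $\alpha\ge\frac12$.

(c) For the upper bound, use in \eqref{e:half} that $f(y)\ge f(x)$ for $y>x$ and $f(y)\ge yf(x)/x$ for $y<x$. The lower bounds are linear in $f$, and $f$ is a superposition with nonnegative weights of the functions $1$, $x$ and $\min(x,r)$, $r>0$. The first two cases follow from (a). In the third, \eqref{e:parts} and Jensen's inequality give
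\[
\LL\min(\cdot,r)(x)=\frac{c_0}2\int_{|x-r|}^{x+r}y^{-\alpha}\dd y\ge c_0\min(x,r)\max(x,r)^{-\alpha}.
\]
This suffices if $r<Nx$. If $r\ge Nx$, then $f(x)-f(Nx)/N=0$.
\end{proof}

\subsection{Two comparison principles}
The first one is for smooth functions. It allows an extra variable $\xi\in\R$.

\begin{lemma}\label{l:max}
Let $w(\xi,x,t)$ be smooth on $\R^2\times[0,T]$, odd in $x$, with $w_x$ bounded, and bounded above on $\{x>0\}$. Assume that for $x>0$
\[
w_t+a_1w_\xi+a_2w_x+a_3w+\LL w-\eps w_{xx}\le0,\qquad w(\xi,x,0)\le0,
\]
where the $a_i$ are bounded and $\LL$ acts in $x$. Then $w\le0$ for $x>0$.
\end{lemma}

\begin{proof}
Take $A>\sum\norm{a_i}_{L^\infty}$. If the claim fails, then for small $\eta>0$ the function $e^{-At}w-\eta(\sqrt{1+\xi^2}+x)$ has a positive maximum on $\{x\ge0\}$. It is attained where $x>0$ and $t>0$. At that point
\[
w_t\ge Aw,\qquad w\ge\eta e^{At},\qquad|w_\xi|,|w_x|\le\eta e^{At},\qquad w_{xx}\le0 .
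\]
Also $\LL w\ge0$, by \eqref{e:half} applied to $e^{-At}w-\eta x$ and by $\LL x=0$. This contradicts the differential inequality.
\end{proof}

The second one allows a shock at the origin. Call a function $V\ge0$ on $(0,\infty)\times[t_0,t_1]$ \emph{admissible} if it is continuous, nondecreasing in $x$, at most $C(1+x)$, and locally Lipschitz for $t_0<t<t_1$.

\begin{lemma}\label{l:comp}
Let $V$ and $W$ be admissible, with $V$ bounded. If $\RR[V]\le0\le\RR[W]$ almost everywhere and $V\le W$ at time $t_0$, then $V\le W$.
\end{lemma}

\begin{proof}
Let $w=V-\min(V,W)$ and $b=\frac12(V+\min(V,W))$. Let $\bar w$ be the extension of $w$ by zero to $x\le0$. It is bounded, and its variation is bounded uniformly in $t$. Where $\bar w=0$ we have $\LL\bar w\le0$. Where $w>0$ we have $\LL\bar w\le\LL w\le\LL(V-W)$. Therefore $w_t-(bw)_x+\LL\bar w\le0$ almost everywhere in $x>0$.

Multiply by the weight $\varphi$ and integrate over $x>0$. The boundary term is $-\varphi(0)(bw)(0+)\le0$. Since $\LL\bar w\le0$ for $x<0$, we have $\int_0^\infty\varphi\LL\bar w\ge\int_\R\varphi\LL\bar w=\int_\R\bar w\LL\varphi$. These integrals converge because $\alpha<1$ and $\bar w\in BV$. We obtain $\frac{\mathrm d}{\mathrm dt}\int\bar w\varphi\le C\int\bar w\varphi$, so $w=0$.
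\end{proof}

\subsection{From H\"older continuity to smoothness}
Results like the next one are well known \cite{CW,S2,K}. We include a short proof.

\begin{lemma}\label{l:smooth}
Let $\theta$ be a distributional solution of \eqref{e:burgers} that belongs to $L^\infty((t_0,\infty);C^\beta(\R))$ for some $\beta>\delta$. Then $\theta$ is $C^\infty$ for $t>t_0$.
\end{lemma}

\begin{proof}
We may assume that $\beta$ is not an integer. By the equation, spatial mollifications of $\theta$ are Lipschitz in time. They converge uniformly, so $\theta$ is continuous. Given $x_1$ and $t_1>t_0$, choose a solution of $\dot X=\theta(X,t)$ with $X(t_1)=x_1$. Then $v(x,t)=\theta(X(t)+x,t)$ satisfies
\[
v_t+\LL v=-\tfrac12\partial_x\big(v-v(0,t)\big)^2 .
\]
Let $\Delta_j$, $j\ge1$, be the Littlewood--Paley projections, and let $G_j(\cdot,t)$ be the kernel of $\Delta_je^{-t\LL}$. All its moments vanish, and
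\[
\int|\partial_x^iG_j|\,|x|^b\dd x\le C\,2^{j(i-b)}e^{-ct2^{j\alpha}}\qquad(i=0,1,\ b\ge0).
\]
Put $\beta'=\beta+\min(\beta,1)$. By Taylor's formula, $(v-v(0,t))^2$ differs from a polynomial in $x$ by at most $C(|x|^{\beta'}+|x|^{2\beta})$. Duhamel's formula at $x=0$ gives
\[
|\Delta_j\theta(x_1,t_1)|\le Ce^{-c(t_1-t_0)2^{j\alpha}}+C\,2^{-j(\beta'-\delta)} .
\]
So away from $t_0$ the H\"older exponent increases by any amount less than $\min(\beta,1)-\delta$. By iteration all space derivatives are bounded away from $t_0$. The equation then gives the time derivatives.
\end{proof}

\section{Decay of the oscillation}\label{s:decay}
Fix a smooth odd function $\zeta$ that is concave on $(0,\infty)$ and equals $1$ on $[1,\infty)$. Then $\zeta(x)\ge\min(x,1)$ for $x>0$. The lower bound below is Oleinik's inequality, which is known for this equation \cite{AA}.

\begin{prop}\label{p:modulus}
Let $\theta$ solve \eqref{e:visc} with bounded data, and let $M>0$ satisfy $D(\theta_0)\le M$. Then for $\xi\in\R$ and $x,t>0$,
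\begin{equation}\label{e:modulus}
-\frac xt\le\frac{\theta(\xi-x,t)-\theta(\xi+x,t)}2\le U_M^\eps(x,t).
\end{equation}
\end{prop}

\begin{proof}
Mollification does not increase $D$, so we may assume $\theta_0\in C_b^\infty$. Let $\Phi$ be the middle term of \eqref{e:modulus} and let $\Psi=\frac12(\theta(\xi-x,t)+\theta(\xi+x,t))$. Then $\Phi$ is odd in $x$, and subtracting the equations at the two points gives
\[
\Phi_t+\Psi\Phi_\xi-\Phi\Phi_x+\LL\Phi-\eps\Phi_{xx}=0 .
\]
If $H(x,t)$ is odd and $\RR[H]=\eps H_{xx}$, then $w=\Phi-H$ satisfies
\[
w_t+\Psi w_\xi-\Phi w_x-H_xw+\LL w-\eps w_{xx}=0 .
\]
For the upper bound, let $H$ have data $M\zeta(x/r)$. For small $r$ we have $\Phi\le H$ at $t=0$, $x>0$. Apply Lemma \ref{l:max} to $w$ and let $r\to0$. For the lower bound, take $H=-x/(t+r)$ with $r$ small and apply the lemma to $-w$.
\end{proof}

\begin{cor}\label{c:decay}
If $\theta$ solves \eqref{e:visc} with data in $L^p\cap L^\infty$, then
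\[
D(\theta(t))^{p+1}\le\frac{p+1}{2t}\norm{\theta_0}_{L^p}^p,\qquad
\norm{\theta(t)}_{L^\infty}^{p+1}\le\frac{p+1}t\norm{\theta_0}_{L^p}^p .
\]
\end{cor}

\begin{proof}
Since $\theta_x\le1/t$, we have $\theta(x-r)\ge\theta(x)-r/t$ and $\theta(y+r)\le\theta(y)+r/t$ for $r>0$. For $x<y$, integrating to the left of $x$ and to the right of $y$ gives
\[
\frac t{p+1}\big(\theta(x,t)_+^{p+1}+\theta(y,t)_-^{p+1}\big)\le\norm{\theta(t)}_{L^p}^p\le\norm{\theta_0}_{L^p}^p .
\]
The second bound follows at once, and the first follows by convexity.
\end{proof}

\section{The lifetime of the shock}\label{s:life}
The concavity in the next lemma is the analogue of a property of the rarefaction profile in \cite{AIK}.

\begin{lemma}\label{l:U}
For $x>0$, the function $U$ is admissible, takes values in $[0,1]$, is concave in $x$ and nonincreasing in $t$, and satisfies $\RR[U]=0$ almost everywhere.
\end{lemma}

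\begin{proof}
Let $H$ solve $\RR[H]=\eps H_{xx}$ with data $\zeta(x/r)$. Then $w=H_{xx}$ is odd and $w_t-Hw_x-3H_xw+\LL w=\eps w_{xx}$. Lemma \ref{l:max}, applied to $w$ and to $-H$, shows that $H$ is concave and nonnegative for $x>0$, and hence nondecreasing. These properties and the bound $H\le1$ persist as $r\to0$ and $\eps\to0$.

It follows that $0\le U_x\le1/x$ and $0\le\LL U\le c_2x^{-\alpha}$. By the equation $U_t$ is locally bounded in $x>0$. So $U$ is admissible and $\RR[U]=0$ almost everywhere. Finally, $U(\cdot,h)\le1=U(\cdot,0)$ for $h>0$, so Lemma \ref{l:comp} gives $U(\cdot,t+h)\le U(\cdot,t)$.
\end{proof}

Define $\tau=\inf\{t:U(0+,t)=0\}$. Then $U(0+,t)>0$ for $t<\tau$ and $U(0+,t)=0$ for $t>\tau$.

\begin{prop}\label{p:rough}
For all $0<s<\frac12$,
\[
\frac1\alpha\,k_2^{-1/\delta}\le\tau\le\frac1{\alpha c_0}\,(\alpha k_1)^{-\alpha/\delta}.
\]
In particular, $\tau\sim1/\alpha$ as $\alpha\to0$.
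\end{prop}

\begin{proof}
Let $\kappa=\alpha k_1$, and let $\rho$ solve $\rho'=-c_0\rho^\delta$ with $\kappa\rho(0)^\delta=1$. It reaches zero at time $\kappa^{-\alpha/\delta}/(\alpha c_0)$. Put $z=x+\rho(t)$ and $W=\kappa z^\delta$. Lemma \ref{l:formulas}(b) gives $\LL z^\delta\ge c_1z^{\delta-\alpha}$. Since $z^\delta-\rho^\delta$ is concave and nonnegative, we also have $\LL z^\delta\ge c_0\rho^\delta x^{-\alpha}\ge c_0\rho^\delta z^{-\alpha}$. As $\alpha+\delta=1$,
\[
\kappa^{-1}\RR[W]=\LL z^\delta-\delta c_0\rho^\delta z^{-\alpha}-\alpha c_1z^{\delta-\alpha}\ge0 .
\]
By Lemma \ref{l:comp}, $U\le W$, which proves the upper bound.

Now let $T>\tau$ and $x_1>0$. Solve $\dot X=-U(X,t)$ backward from $X(T)=x_1$, so that $X\ge x_1$ on $[0,T]$. This flow is locally bi-Lipschitz. Hence for almost every $x_1$ the equation for $U$ holds along the curve at almost every time, and Lemma \ref{l:formulas}(c) gives
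\[
\frac{\mathrm d}{\mathrm dt}U(X,t)=-\LL U\ge-c_2X^{-\alpha}U=\frac{\mathrm d}{\mathrm dt}\,k_2X^\delta .
\]
With $a=U(x_1,T)$ we get $-\dot X=U(X,t)\le a+k_2X^\delta$. At $t=0$ this says $1\le a+k_2X(0)^\delta$. Moreover $T\ge\int_{x_1}^{X(0)}(a+k_2x^\delta)^{-1}\dd x$. Letting $x_1\to0$, so that $a\to0$, we find
\[
T\ge\int_0^{k_2^{-1/\delta}}\frac{\dd x}{k_2x^\delta}=\frac1\alpha\,k_2^{-1/\delta}.
\]
The last assertion holds because $c_0\to1$, $k_2\to1$ and $k_1\to\frac12$ as $\alpha\to0$.
\end{proof}

These bounds are far apart when $\delta$ is small. In that regime a single family of barriers works from both sides.

\begin{prop}\label{p:sharp}
As $\delta\to0$,
\[
\tau=k_0^{-1/\delta}\big(1+O(\delta\log\tfrac1\delta)\big)
=e^{-\gamma}\Big(\frac{\pi\delta}2\Big)^{1/\delta}\big(1+O(\delta\log\tfrac1\delta)\big).
\]
\end{prop}

\begin{proof}
Assume $\delta\le\frac14$. All constants below are absolute. For $\kappa,v>0$ let
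\[
W=1-\kappa(z^\delta-x^\delta),\qquad z=x+\rho,\qquad\rho=vt,\qquad0\le t\le T:=\kappa^{-1/\delta}/v .
\]
Put $\lambda=\kappa\delta$, $m=\kappa\rho^\delta\in[0,1]$ and $y=z/x$. Then $W$ is admissible, $W(\cdot,0)=1$ and $W(0+,t)=1-m$. By Lemma \ref{l:comp}, $\tau\ge T$ if $\RR[W]\le0$, and $\tau\le T$ if $\RR[W]\ge0$.

We have $W_t=-\lambda vz^{-\alpha}$ and $W_x=\lambda(x^{-\alpha}-z^{-\alpha})$. Lemma \ref{l:formulas} gives
\[
z^\alpha\RR[W]=-\lambda v-\lambda W(y^\alpha-1)+(1-m)c_0y^\alpha+mc_0q+\kappa c_1z^\delta(y^{\alpha-\delta}-1).
\]
Insert $W=(1-m)-\kappa(z^\delta-\rho^\delta)+\kappa x^\delta$ and use the identity $x^\delta(y^\alpha-1)=z^\delta(y^{\alpha-\delta}-1)+z^\delta-x^\delta$. We obtain $z^\alpha\RR[W]=\lambda(1-v)+I_1+\dots+I_5$, where
\begin{align*}
I_1&=m(c_0q-\lambda), & I_2&=(1-m)(c_0-\lambda)y^\alpha,\\
I_3&=\lambda\kappa(z^\delta-\rho^\delta)(y^\alpha-1), & I_4&=\kappa(c_1-\lambda)z^\delta(y^{\alpha-\delta}-1),\\
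I_5&=-\lambda\kappa(z^\delta-x^\delta).
\end{align*}

For the lower bound take $\lambda=c_0$, that is, $\kappa=k_0$. Then $I_1\le C\lambda\delta$, $I_2=0$ and $I_4,I_5\le0$. Since $z^\delta-\rho^\delta\le\delta\rho^{\delta-1}x$ and $y^\alpha-1\le\rho/x$, we have $I_3\le\lambda\delta$. So $\RR[W]\le0$ for $v=1+C\delta$.

For the upper bound take $\lambda=c_1/(1+\delta^2)$, so that $c_1-\lambda=\delta^2\lambda$. Then $I_1\ge-C\lambda\delta$ and $I_2,I_3,I_4\ge0$. If $x\ge\rho$, then $z^\delta-x^\delta\le\delta\rho^\delta$, so $I_5\ge-\lambda\delta$. If $x<\rho$, then $\kappa z^\delta\le2$. Using $z^\delta-x^\delta\le\delta z^\delta\log y$ and $\alpha-\delta\ge\frac12$, we get
\[
I_4+I_5\ge-\lambda\delta\,\kappa z^\delta\big(\log y-\delta(\sqrt y-1)\big)\ge-4\lambda\delta\log\frac2\delta .
\]
So for small $\delta$ we have $\RR[W]\ge0$ with $v=1-C\delta\log\frac1\delta$. Since $c_1/c_0=1+O(\delta^2)$, this $\kappa$ satisfies $\kappa^{-1/\delta}=k_0^{-1/\delta}(1+O(\delta))$.

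This proves the first equality. The second follows from the formula for $1/k_0$ and from $\log\Gamma(1+\delta)=-\gamma\delta+O(\delta^2)$.
\end{proof}

\section{The improvement lemma}\label{s:improve}
By Lemma \ref{l:formulas}(a), $k_1x^\delta$ is a stationary solution of $\RR[Z]=0$. It is continuous but not smooth. We now show that $U$ cannot keep such a cusp. The key point is that lowering the height of the step, by any amount, produces a strict supersolution. By scaling, this costs only a small delay.

\begin{lemma}\label{l:improve}
For every $t_1>\tau$ there are $\beta\in(\delta,1)$ and $C$ such that $U(x,t)\le Cx^\beta$ for all $x>0$ and $t\ge t_1$.
\end{lemma}

\begin{proof}
Choose $t_0>\tau$, $\mu\in(0,1)$ and $r>0$ such that
\begin{equation}\label{e:choice}
\mu^{-\alpha/\delta}(t_0+r^\alpha/\alpha)<t_1 ,
\end{equation}
and such that $\RR[U]=0$ for almost every $x$ at time $t_0$. Let $P=U(\cdot,t_0)$. Then $P(0+)=0$, and $PP'\le\LL P$ because $U_t\le0$. Integrating and using Lemma \ref{l:formulas}(c), we get $\frac12P(x)^2\le k_2x^\delta P(x)$. Thus $P\le2k_2x^\delta$.

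\medskip
\noindent\emph{Step 1: a strict supersolution.}
Let $Q=\mu P+\sigma x^\delta$ with $\sigma>0$. By concavity $xP'\le P$, so $(x^\delta P)'\le2x^{-\alpha}P$. Therefore
\[
\LL Q-QQ'\ge\mu(1-\mu)\LL P+\sigma(c_1-\sigma)x^{\delta-\alpha}-2\sigma x^{-\alpha}P .
\]
Lemma \ref{l:formulas}(c) and the bound on $P$ give, for every $N\ge1$,
\[
x^{-\alpha}P\le c_0^{-1}N^\alpha\LL P+2k_2N^{-\alpha}x^{\delta-\alpha}.
\]
Fix $N$ with $4k_2N^{-\alpha}\le c_1/4$. Then fix $\sigma\le c_1/4$ with $2\sigma N^\alpha\le c_0\mu(1-\mu)$. Since $\LL P\ge0$, we obtain
\begin{equation}\label{e:strict}
\LL Q-QQ'\ge\tfrac12\sigma c_1x^{\delta-\alpha},\qquad0\le Q\le Ax^\delta,\qquad A=2k_2+\sigma .
\end{equation}

\medskip
\noindent\emph{Step 2: raising the exponent.}
Let $\rho'=-\rho^\delta$ with $\rho(t_0)=r$, so that $\rho$ vanishes at $t_2=t_0+r^\alpha/\alpha$. For $\eta\in(0,\alpha)$ put
\[
g=\Big(\frac{x+\rho(t)}r\Big)^\eta,\qquad W=\min(Q,gQ).
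\]
Then $W$ is admissible on $[t_0,t_2]$ and $W(\cdot,t_0)=Q$. Where $g>1$, \eqref{e:half} gives $\RR[W]\ge\RR[Q]\ge0$. Where $g<1$, it gives
\[
\RR[W]\ge\RR[gQ]\ge g(\LL Q-QQ')+g_tQ-g_xQ^2-\int_x^\infty\big(g(y)-g(x)\big)Q(y)K(x,y)\dd y .
\]
We have $g_t\ge-\eta gx^{-\alpha}$, because $\rho^\delta x^\alpha\le x+\rho$. Also $g_x\le\eta g/x$, and $g(y)\le(y/x)^\eta g(x)$ for $y>x$. With \eqref{e:strict} this yields
\[
\RR[W]\ge g\,x^{\delta-\alpha}\Big(\tfrac12\sigma c_1-\eta A-\eta A^2-A\int_1^\infty(y^\eta-1)y^\delta K(1,y)\dd y\Big).
\]
The integral tends to zero with $\eta$. We fix $\eta$ so small that $\RR[W]\ge0$.

\medskip
\noindent\emph{Step 3: comparison.}
Since $\RR[\mu U]=\mu(1-\mu)UU_x\ge0$, Lemma \ref{l:comp} gives $U_\mu\le\mu U$. In particular $U_\mu(\cdot,t_0)\le Q$. Applying the lemma again on $[t_0,t_2]$, we find
\[
U_\mu(x,t_2)\le W(x,t_2)\le Ar^{-\eta}x^{\delta+\eta}.
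\]
By \eqref{e:scale}, $U\le Cx^{\delta+\eta}$ at time $\mu^{-\alpha/\delta}t_2$. This time is less than $t_1$ by \eqref{e:choice}, and $U$ is nonincreasing in time.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{t:Linf}]
The statements about the size of $\tau$ are Propositions \ref{p:rough} and \ref{p:sharp}.

Let $M>D(\theta_0)$ and $t_1>\tau M^{\alpha/\delta}$. Letting $\eps\to0$, we see that $\theta$ satisfies \eqref{e:modulus} with $U_M$ on the right. By \eqref{e:scale} and Lemma \ref{l:improve}, $\theta(\cdot,t)$ is bounded in $C^\beta$ for $t\ge t_1$, with some $\beta>\delta$. By Lemma \ref{l:smooth}, $\theta$ is smooth for $t>t_1$. This proves \eqref{e:Tinf}. Equality holds for $-U_M$, which is discontinuous for $t<\tau M^{\alpha/\delta}$.

Finally, suppose that for some $T<\tau$ all data in $C_c^\infty$ with $|\theta_0|\le1$ have $T^*\le T$. Take odd data of this kind that converge almost everywhere to $-\sgn x$, and call the solutions $-Z_n$. Let $\chi$ be a smooth compactly supported function on $[0,\infty)$ that equals $1$ near $0$. Then $\LL\chi\in L^1(0,\infty)$ by \eqref{e:half}. For $t>T$ we have $Z_n(0,t)=0$, and so
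\[
\frac{\mathrm d}{\mathrm dt}\int_0^\infty Z_n\chi=-\frac12\int_0^\infty Z_n^2\chi'-\int_0^\infty Z_n\LL\chi .
\]
This identity passes to the limit $U$, in the sense of distributions in $t$. But integrating $\RR[U]=0$ against $\chi$ gives the same identity with the extra term $-\frac12U(0+,t)^2$ on the right. That term is nonzero for $T<t<\tau$, a contradiction.
\end{proof}

Theorem \ref{t:Lp} needs two examples. The first localizes the step and works for every $s$.

\begin{lemma}\label{l:ex1}
The solution with data $-\sgn(x)\,(4-|x|/\tau)_+$ has $T^*\ge\tau$.
\end{lemma}

\begin{proof}
Let $H$ solve $\RR[H]=\eps H_{xx}$ with data $\zeta(x/r)$. For $0\le t\le\tau$ put
\[
g=1+\frac t\tau\in[1,2],\qquad V(x,t)=\frac4g\,H\Big(\frac xg,t\Big)-\frac x{\tau g}.
\]
A direct computation, using $\LL x=0$, gives
\[
\RR[V]-\eps V_{xx}=\frac4g\Big[\Big(1-\frac4{g^2}\Big)HH_x-(1-g^{-\alpha})\LL H+\eps(1-g^{-2})H_{xx}\Big]\Big(\frac xg,t\Big).
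\]
For $x>0$ each term is nonpositive, since $H$ is nonnegative and concave there.

Let $Y\ge(4-|x|/\tau)_+$ be an even function in $C_b^\infty$, and let $Z$ solve $\RR[Z]=\eps Z_{xx}$ with data $\zeta(x/r)Y(x)$. Then $V\le Z$ at $t=0$, $x>0$. Lemma \ref{l:max}, applied to $V-Z$, gives $V\le Z$ for $x>0$. Let $Y\to(4-|x|/\tau)_+$ uniformly, $r\to0$, and then $\eps\to0$. The odd solution $\theta$ of the statement satisfies
\[
-\theta(x,t)\ge\frac4g\,U\Big(\frac xg,t\Big)-\frac x{\tau g}\qquad\text{for }x>0.
\]
It is therefore discontinuous at $x=0$ for every $t<\tau$.
\end{proof}

The second example focuses all at once, so that almost no $L^p$ norm is lost before the shock forms. Blow-up proofs by singular weights appear in \cite{DDL}. The weight $x^{-\delta}$ used here gives the sharp threshold.

\begin{lemma}\label{l:ex2}
Let $m>1$. If $\delta$ is small enough, depending on $m$, then the solution with data $-k_0\,x\,\mathbf 1_{\{|x|<m\}}$ has $T^*\ge1/k_0$.
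\end{lemma}

\begin{proof}
The odd function $Z(x,t)=-\theta(x,t/k_0)/k_0$ solves
\[
Z_t-ZZ_x+k_0^{-1}\LL Z=0,\qquad Z(x,0)=x\,\mathbf 1_{\{|x|<m\}}.
\]
We have $0\le Z\le m$ for $x>0$, the lower bound by Lemma \ref{l:max} and approximation. The total variation of $Z$ is at most $4m$, and $Z_x\ge-1/t$ by Proposition \ref{p:modulus}. As $\delta\to0$ we have $k_0\to\infty$. These bounds and the equation give compactness in $C([0,m];L^1_{loc})$. Every limit is a weak solution of $\bar Z_t=\bar Z\bar Z_x$ with the same data and with $\bar Z_x\ge-1/t$. By Oleinik's uniqueness theorem \cite{O} it is the entropy solution. Explicitly,
\[
\bar Z(x,t)=\frac{(m-x)_+}t\qquad\text{for }x>0,\ t\ge1 .
\]

Suppose that $Z$ is smooth for $t>1$ along a sequence $\delta\to0$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,m]$ and $\chi=0$ on $[2m,\infty)$. Put $\phi=x^{-\delta}\chi$. The odd extension of $x^{-\delta}-\phi$ is bounded in $C^2(\R)$ uniformly for $\delta\le\frac12$. So Lemma \ref{l:formulas}(a) gives
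\[
\LL\phi\le c_0\,\chi/x+C\quad\text{on }(0,2m),
\]
where $C$ depends only on $\chi$. For $x\ge2m$ we have $\LL\phi\le0$ by \eqref{e:half}.

For $t>1$ we have $Z=O(x)$ near $x=0$. Hence there is no boundary term when we test the equation with $\phi$, and $\LL$ can be moved onto $\phi$ by the symmetry of $K$. Using $-\phi'\ge\delta x^{-1-\delta}\chi$ and $c_0/k_0=\delta$, we get
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int_0^\infty Z\phi
&=-\frac12\int_0^\infty Z^2\phi'-\frac1{k_0}\int_0^\infty Z\LL\phi\\
&\ge\delta\int_0^\infty\chi\,x^{-1-\delta}\Big(\frac{Z^2}2-x^\delta Z\Big)\dd x-\frac{C}{k_0}\\
&\ge-\frac\delta2\int_0^{2m}x^{\delta-1}\dd x-\frac C{k_0}=-\frac{(2m)^\delta}2-\frac C{k_0}.
\end{align*}
Integrate between two times $1<t_1<t_2<m$ and let $\delta\to0$. Since $\int_0^\infty\bar Z\chi=m^2/(2t)$, we obtain
\[
\frac{m^2}2\Big(\frac1{t_2}-\frac1{t_1}\Big)\ge-\frac{t_2-t_1}2 .
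\]
This says $m^2\le t_1t_2$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Lp}]
Put $\ell=1+p\delta$ and $S=\tau^{1-\alpha/\ell}=\tau^{(p+1)\delta/\ell}$. By Propositions \ref{p:rough} and \ref{p:sharp},
\begin{equation}\label{e:S}
S\sim\frac1\alpha\ \text{ as }\alpha\to0,\qquad S\sim\Big(\frac{\pi\delta}2\Big)^{p+1}\ \text{ as }\delta\to0 .
\end{equation}
By Proposition \ref{p:rough}, $S$ is also bounded above and away from zero on compact subintervals of $0<s<\frac12$. So $S$ is comparable to $\delta^{p+1}/s$, with constants depending only on $p$.

\medskip
\noindent\emph{Upper bounds.}
Let $\norm{\theta_0}_{L^p}\le1$, $M>0$ and $t_1>\frac{p+1}2M^{-p-1}$. By Corollary \ref{c:decay}, the approximating solutions $\theta^n$ are uniformly bounded for $t\ge t_1$, and $D(\theta^n(t_1))\le M$ for large $n$. Apply Proposition \ref{p:modulus} starting at time $t_1$ and let $n\to\infty$. As in the proof of Theorem \ref{t:Linf}, $\theta$ is smooth for $t>t_1+\tau M^{\alpha/\delta}$. Taking $M=\mu\tau^{-\delta/\ell}$ gives
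\begin{equation}\label{e:up}
T_p\le\Big(\frac{p+1}2\,\mu^{-p-1}+\mu^{\alpha/\delta}\Big)S\qquad\text{for every }\mu>0 .
\end{equation}
With $\mu=1$ we get $T_p\le\frac{p+3}2S$. Letting $\delta\to0$ with $\mu<1$ fixed, and then $\mu\to1$, we get $\limsup_{\delta\to0}T_p/S\le\frac{p+1}2$. Letting $\alpha\to0$ and then $\mu\to\infty$, we get $\limsup_{\alpha\to0}T_p/S\le1$.

\medskip
\noindent\emph{Lower bounds.}
The datum of Lemma \ref{l:ex1} has $\norm{\theta_0}_{L^p}^p\le4^{p+1}\tau$. So \eqref{e:Tp} gives $\tau\le T_p\,(4^{p+1}\tau)^{\alpha/\ell}$, and hence
\[
T_p\ge4^{-(p+1)\alpha}S .
\]
Together with \eqref{e:S} and the upper bounds, this proves the two-sided estimate and the asymptotics as $s\to0$.

The datum of Lemma \ref{l:ex2} has $\norm{\theta_0}_{L^p}^p=2k_0^pm^{p+1}/(p+1)$. So for small $\delta$,
\[
T_p\ge\frac1{k_0}\Big(\frac{p+1}{2k_0^pm^{p+1}}\Big)^{\alpha/\ell}\sim\frac{p+1}{2m^{p+1}}\Big(\frac{\pi\delta}2\Big)^{p+1}.
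\]
Letting $m\to1$ gives the asymptotics as $s\to\frac12$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} N. Alibaud. Entropy formulation for fractal conservation laws. \emph{J. Evol. Equ.} 7 (2007).
\bibitem{AA} N. Alibaud and B. Andreianov. Non-uniqueness of weak solutions for the fractal Burgers equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010).
\bibitem{ADV} N. Alibaud, J. Droniou and J. Vovelle. Occurrence and non-appearance of shocks in fractal Burgers equations. \emph{J. Hyperbolic Differ. Equ.} 4 (2007).
\bibitem{AIK} N. Alibaud, C. Imbert and G. Karch. Asymptotic properties of entropy solutions to fractal Burgers equation. \emph{SIAM J. Math. Anal.} 42 (2010).
\bibitem{ACh} B. Andrews and S. Chen. Modulus of continuity for solutions of non-local heat equations. arXiv:2507.19023.
\bibitem{AC} B. Andrews and J. Clutterbuck. Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable. \emph{J. Differential Equations} 246 (2009).
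\bibitem{CCS} C. H. Chan, M. Czubak and L. Silvestre. Eventual regularization of the slightly supercritical fractional Burgers equation. \emph{Discrete Contin. Dyn. Syst.} 27 (2010).
\bibitem{CW} P. Constantin and J. Wu. Regularity of H\"older continuous solutions of the supercritical quasi-geostrophic equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008).
\bibitem{CZV} M. Coti Zelati and V. Vicol. On the global regularity for the supercritical SQG equation. \emph{Indiana Univ. Math. J.} 65 (2016).
\bibitem{D} M. Dabkowski. Eventual regularity of the solutions to the supercritical dissipative quasi-geostrophic equation. \emph{Geom. Funct. Anal.} 21 (2011).
\bibitem{DDL} H. Dong, D. Du and D. Li. Finite time singularities and global well-posedness for fractal Burgers equations. \emph{Indiana Univ. Math. J.} 58 (2009).
\bibitem{DGV} J. Droniou, T. Gallou\"et and J. Vovelle. Global solution and smoothing effect for a non-local regularization of a hyperbolic equation. \emph{J. Evol. Equ.} 3 (2003).
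\bibitem{K} A. Kiselev. Nonlocal maximum principles for active scalars. \emph{Adv. Math.} 227 (2011).
\bibitem{KNS} A. Kiselev, F. Nazarov and R. Shterenberg. Blow up and regularity for fractal Burgers equation. \emph{Dyn. Partial Differ. Equ.} 5 (2008).
\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg. Global well-posedness for the critical 2D dissipative quasi-geostrophic equation. \emph{Invent. Math.} 167 (2007).
\bibitem{MX} C. Miao and L. Xue. On the regularity issues of a class of drift-diffusion equations with nonlocal diffusion. arXiv:1507.04806.
\bibitem{O} O. A. Oleinik. Discontinuous solutions of non-linear differential equations. \emph{Uspekhi Mat. Nauk} 12 (1957).
\bibitem{S1} L. Silvestre. Eventual regularization for the slightly supercritical quasi-geostrophic equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010).
\bibitem{S2} L. Silvestre. On the differentiability of the solution to an equation with drift and fractional diffusion. \emph{Indiana Univ. Math. J.} 61 (2012).
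\end{thebibliography}

\end{document}
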